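\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cons}[thm]{Construction}
\newtheorem{rem}[thm]{Remark}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The Euler characteristic term in the Heegaard genus formula for Haken manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let an incompressible surface $Q$ cut a compact orientable irreducible $3$-manifold $M$ into pieces $M^j$, and let $n_j$ be the largest number of disjoint non parallel essential annuli in $M^j$. We prove that
\[g(M,\partial M)\ge \frac13\Big(\sum_j g(M^j,\partial M^j)-|M-Q|+3-\chi(\partial M)+\chi(Q)-\sum_j n_j\Big).\]
The coefficients of $\chi(Q)$ and $\sum n_j$ inside the bracket are optimal. We also show that the annulus term can be removed, apart from a count of $I$-bundle pieces, if the coefficient of $\chi(Q)$ is raised to $1+\eps$. The factor $3$ is then replaced by $e^{87/\eps}$. Examples with $Q$ connected and separating show that exponential dependence on $1/\eps$ is necessary, and that $\eps=0$ is impossible even for manifolds of bounded genus.
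\end{abstract}

The Heegaard genus of a $3$-manifold can be far smaller than the genera of the pieces into which an incompressible surface cuts it. Part of this loss is forced, because a piece whose boundary has high genus must itself have high genus. The question is how large the remaining part can be.

Let $M$ be a compact connected orientable irreducible $3$-manifold, and let $Q\subset M$ be a nonempty properly embedded orientable incompressible surface with no sphere or disk components. Write $M|Q=\bigsqcup_j M^j$ for $M$ cut along $Q$. The relative genus $g(X,\partial X)$ is the least genus of a Heegaard splitting of $X$ with all of $\partial X$ on one side. The tunnel numbers
\[t(M)=g(M,\partial M)-1+\chi(M),\qquad t(M|Q)=\sum_j\big(g(M^j,\partial M^j)-1\big)+\chi(M)+\chi(Q)\]
discount the forced part. For instance, if $M$ is closed and $Q$ is connected and separating, then $t(M|Q)=g(M^1)+g(M^2)-2g(Q)$. Let $n=\sum n_j$, where $n_j$ is the largest number of disjoint, pairwise non parallel annuli in $M^j$ that are incompressible and not boundary parallel. In this notation the Heegaard genus formula of J. Schultens \cite{S}, for boundary incompressible essential $Q$, reads
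\[t(M|Q)\le 5\,t(M)+3|\chi(Q)|+4n.\]

We prove three results, none of which assumes boundary incompressibility. The first (Theorem \ref{thm:A}) removes the dependence on the genus of $Q$:
\[t(M|Q)\le 3\,t(M)+n.\]
The second (Theorem \ref{thm:B}) removes the annuli instead. Let $p$ be the number of pieces that are $I$-bundles over closed surfaces, and let $g=g(M,\partial M)\ge2$. Then for every $0<\eps\le1$,
\[t(M|Q)\le p+\eps|\chi(Q)|+g\cdot\min\big\{e^{87/\eps},\ (200/\eps)^{3g-3}\big\}.\]
One would like to remove both terms at once and bound $g(M^1)+g(M^2)-2g(Q)$ in terms of $g(M)$ alone. The third result (Theorem \ref{thm:C} and Corollary \ref{cor:sharp}) shows that this is impossible. It also shows that the bound must be exponential in $1/\eps$ if it is to be linear in $g$, and that for fixed $g$ its degree in $1/\eps$ must grow linearly with $g$.

For closed $M$ with acylindrical atoroidal pieces, K. Johannson \cite[Proposition 23.40]{Jo} proved $\sum g(M^j)\le 5g(M)+2g(Q)$. When $Q$ is connected and separating, our first result improves the right hand side to $3g(M)+2g(Q)-3$, and our third shows that the hypothesis on the pieces cannot be dropped. For two small pieces, Bachman, Schleimer and Sedgwick \cite{BSS} obtain $2g(M)+2g(Q)$. See \cite{SW} for examples of degeneration and \cite{BD} for a survey. The factor $3$ appears in the work of Scharlemann and Schultens \cite{SS} on sums of knots, and in Weidmann's rank formula for malnormal amalgams \cite{W}. Our count in Section 3 is modelled on Weidmann's. The use of a sequence of boundary compressions goes back to Jaco \cite{J} and Ochiai \cite{O}, and moving parallel families as a unit is in the spirit of the Rips machine and of \cite{AHT}. The closest precedents for the second and third results are the finiteness theorem of Eudave-Mu\~noz and Shor \cite{ES} for disjoint surfaces of bounded genus, and Eudave-Mu\~noz's examples \cite{E} of many disjoint surfaces in manifolds of genus two.

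Section 2 builds $Q$ from disks, one band at a time. Section 3 deduces the first inequality. Section 4 organizes the bands into parallel families, and Section 5 uses these to prove the second inequality. Section 6 contains the examples.

\section{Preliminaries}

All manifolds are compact and orientable, and $N(\cdot)$ denotes a regular neighborhood. We use the standard facts in \cite{J} freely. In particular, an incompressible surface is $\pi_1$-injective. An incompressible surface in a handlebody cuts it into handlebodies, and is boundary compressible along an essential arc unless it consists of disks.

\begin{defn}
Let $X$ be a $3$-manifold with no closed component. Its \underline{tunnel number} $t(X)$ is the least number of disjoint properly embedded arcs whose exterior is a union of handlebodies.
\end{defn}

For connected $X$ we have $t(X)=g(X,\partial X)-1+\chi(X)$, and we take this as the definition when $X$ is closed. An $I$-bundle over a connected surface has tunnel number $0$ if the surface has boundary, and at most $1$ otherwise.

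\begin{lem}\label{lem:t}
(1) If $X'$ is the exterior of $m$ arcs in $X$, then $t(X)\le t(X')+m$.

(2) If $F\subset X$ is a properly embedded connected surface with boundary, then $t(X)\le t(X|F)+b_1(F)$.

(3) Let $X$ be obtained by gluing $Y$ to $Z$ along disjoint annuli. Suppose a properly embedded disk $E\subset Y$ meets these annuli only in one spanning arc of one of them, $A$. Let $X'$ be $Y|E$ glued to $Z$ along the annuli other than $A$. Then $t(X)\le t(X')$.
\end{lem}

\begin{proof}
Part (1) is clear. Attaching a $1$-handle does not increase $t$. This gives (2), after drilling out $b_1(F)$ arcs that cut $F$ into a disk. In (3), the frontier of $N(A\cup E)$ in $Y$ is a disk, and cutting $X$ along it gives $X'$.
\end{proof}

\begin{defn}
A Heegaard splitting $M=V\cup_S W$ is \underline{standard} if $V=N(\partial M\cup\Gamma)$ for a graph $\Gamma$ transverse to $Q$, so that $Q\cap V$ consists of a collar of $\partial Q$ and $d=|\Gamma\cap Q|$ meridian disks.
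\end{defn}

Until Section 6 we fix a standard splitting of genus $g=g(M,\partial M)$ with $d$ minimal. After pruning, we may assume that the vertices of $\Gamma$ in the interior of $M$ have valence at least three. If there are $v$ such vertices and $e$ edges, then $t(M)=e-v$, and so $e\le 3t(M)\le 3g$.

The surface $Q\cap W$ is incompressible in $W$. Indeed, the boundary of a compressing disk would bound a disk in $Q$ containing one of the $d$ meridian disks. Since $M$ is irreducible, exchanging the two disks is an isotopy of $Q$, and it reduces $d$.

\section{The Sweep}

\begin{defn}
A \underline{sweep} is a sequence of splittings $M=V_i\cup_{S_i}W_i$ with $V_0=V$, obtained as follows. Put $Q_i=Q\cap V_i$ and $P_i=Q\cap W_i$. If $P_i$ is not a union of disks, choose a boundary compressing disk $E_i\subset W_i$ with $\partial E_i=\alpha_i\cup\beta_i$, where $\alpha_i$ is an essential arc of $P_i$ and $\beta_i\subset S_i$. Then set $V_{i+1}=V_i\cup N(E_i)$.
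\end{defn}

All the $S_i$ are isotopic, and $Q_{i+1}$ is $Q_i$ with a \underline{band} attached along $\alpha_i$. The component of $V_i|Q$ containing $\beta_i$ gains only a collar. On the other side of $Q$, the $1$-handle $(\text{band})\times I$ is attached. For a disk $D$ of $Q_0$, let $Q_i(D)$ be the component of $Q_i$ containing $D$.

\begin{lem}\label{lem:product}
Let $\hat D\subset V$ be a nearby parallel copy of a disk $D$ of $Q_0$. Let $U_j$ be the component of $V_j|(Q\cup\hat D)$ containing the ball between $D$ and $\hat D$. Suppose that for each $j\le i$ the arc $\beta_j$ misses $\hat D$ and does not lie in $U_j$. Then none of these bands joins $Q_j(D)$ to another component of $Q_j$, and $U_j\cong Q_j(D)\times I$ for $j\le i+1$.
\end{lem}

\begin{proof}
A band with both ends on $Q_j(D)$ adds $(\text{band})\times I$ to $U_j$, and a band with neither end there leaves $U_j$ alone. So it suffices to prove the first assertion. Suppose that band $j$ is the first to violate it, and put $Q'=Q_j-Q_j(D)$.

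Work in $V_{j+1}|\hat D$. Choose arcs that cut $Q_j(D)$ into a disk and avoid the foot of band $j$. Boundary compress $Q_{j+1}$ along the vertical disks over these arcs in $U_j$. What remains of $Q_j(D)$ is a boundary parallel disk, joined to $Q'$ by band $j$. The ball it cuts off lies on the side opposite $E_j$ and contains no other part of the surface. So the resulting pair is homeomorphic to $(V_j|\hat D,\,Q')$. Undoing the bands of $Q'$ by further boundary compressions gives a pair homeomorphic to $(V|\hat D,\,Q_0-D)$.

All of these boundary compressing disks can be chosen to miss the two copies of $\hat D$. Removing their neighborhoods from $V_{j+1}$ is then an isotopy of the splitting. The resulting pair is $(V|\hat D,\,Q_0-D)$ with a $1$-handle attached away from $Q$. This is a standard splitting with $d-1$ disks, a contradiction.
\end{proof}

The earliest band with an end on a given disk of $Q_0$ is its \underline{first band}. A band whose arc spans an annulus component of $P_i$ is a \underline{last band}. Part (1) below is essentially Ochiai's observation \cite{O}.

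\begin{lem}\label{lem:bands}
In every sweep:

(1) Each disk of $Q_0$ has a first band, and both ends of this band lie on that disk.

(2) A simple closed curve in the interior of $Q_{i+1}$ that runs once along band $i$ is essential in $Q$.

(3) Exactly $|\chi(Q)|$ bands are neither first nor last bands.
\end{lem}

\begin{proof}
(1) A disk that never receives a band would lie in a sphere of $Q$. For the second assertion apply Lemma \ref{lem:product}, with $\hat D$ on the side of $D$ away from the boundary compressing disk of the first band.

(2) Suppose such a curve bounds a disk $\Delta\subset Q$. Choose $i$ and the curve so that the interior of $\Delta$ contains as few disks of $Q_0$ as possible. The curve of $\partial Q_{i+1}$ that runs along the band on the side of $\Delta$ bounds a subdisk $\Delta'$ of $\Delta$. If $\Delta'$ contains no disk of $Q_0$, then it is a component of $P_{i+1}$ meeting only one side of the band, so $\alpha_i$ is inessential. If $\Delta'$ contains a disk $D$ of $Q_0$, then it contains the annulus formed by $D$ and its first band. The core of that annulus contradicts the choice of $\Delta$.

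(3) There are $d$ first bands, and none of them is a last band. Each disk left at the end of the sweep is produced by exactly one last band. Now compute $\chi(Q)$.
\end{proof}

\section{Which tunnels lie on annuli?}

\begin{prop}\label{prop:annuli}
There is a family $\mathcal A$ of disjoint incompressible annuli in $M|Q$, with boundary in the two copies of $Q$, such that $t\big((M|Q)|\mathcal A\big)\le 3t(M)$.
\end{prop}

\begin{proof}
Fix a sweep. Call the components of $V|Q$ \underline{regions}. For a region $X$, let $s(X)$ be the number of sides of disks of $Q_0$ that face $X$. Let $r(X)$ be the number of edges minus the number of interior vertices of the cut graph $\Gamma|Q$ in $X$. Edge slides turn this part of the graph into $r(X)$ arcs. The exterior of all these arcs in $M|Q$ is $W|P_0$, so they form a tunnel system. We have
\[\sum_X r(X)=t(M)+d,\qquad \sum_X s(X)=2d.\]
Call $X$ a \underline{tree region} if it is a neighborhood of a tree disjoint from $\partial M$. In that case $s(X)\ge2$ and $r(X)=s(X)-1$. For every other region $r(X)\ge s(X)$.

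The \underline{front} of a disk of $Q_0$ is the side on which the boundary compressing disk of its first band lies. Let $f(X)$ be the number of fronts facing $X$, so that $\sum f(X)=d$. We shall find $a(X)\in\{0,1\}$ annuli for each $X$, such that
\begin{equation}\label{eq:front}
f(X)\le 2r(X)-s(X)+a(X).
\end{equation}
If $X$ is not a tree region, this holds with $a(X)=0$.

Let $X$ be a tree region, and let $D$ be the earliest of its disks to receive a band. Since $X$ is a ball, Lemma \ref{lem:bands}(2) shows that the front of $D$ does not face $X$. Hence $f(X)\le s(X)-1$. Write $X=D\times I$, with $D=D\times0$ and with the other disks in $D\times1$. We take the tunnels in $X$ to be the vertical arcs below the centers of these other disks.

Let $X_j$ be the component of $V_j|Q$ containing $X$. Take the least $j$ such that either $\beta_j\subset X_j$ or band $j$ has an end on a disk of $X$ other than $D$. By Lemma \ref{lem:product}, the product structure on $X$ extends to $X_j=Q_j(D)\times I$. If $\beta_j\not\subset X_j$, then a second side facing $X$ is not a front, and \eqref{eq:front} holds with $a(X)=0$.

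So suppose $\beta_j\subset X_j$. We may take $\beta_j$ to lie in $Q_j(D)\times1$. If both its ends were on $Q_j(D)$, then the disk $(\beta_j\times I)\cup E_j$ would contradict Lemma \ref{lem:bands}(2). Thus band $j$ is the first band of another disk $D'$ of $X$. Close up $\beta_j$ by an arc through the center of $D'$, obtaining a simple closed curve $\gamma$. Then $(\gamma\times I)\cup E_j$ is a properly embedded annulus in $M|Q$, and it is incompressible by Lemma \ref{lem:bands}(2). It contains one tunnel as a spanning arc and misses all the others. We put it in $\mathcal A$ and set $a(X)=1$. This proves \eqref{eq:front}.

The annuli are disjoint, because each lies in a component $X_{j+1}$ that contains no region other than $X$. Summing \eqref{eq:front} gives $d\le 2t(M)+|\mathcal A|$. In the exterior of all the tunnels, the annuli become disks. Hence the tunnels not on $\mathcal A$ form a tunnel system for $(M|Q)|\mathcal A$, and there are $t(M)+d-|\mathcal A|\le 3t(M)$ of them.
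\end{proof}

\begin{thm}\label{thm:A}
Let $M$ be a compact connected orientable irreducible $3$-manifold, and let $Q\subset M$ be a nonempty orientable incompressible surface with no sphere or disk components. Then $t(M|Q)\le 3t(M)+\sum_j n_j$. Equivalently,
\[g(M,\partial M)\ge \frac13\Big(\sum_j g(M^j,\partial M^j)-|M-Q|+3-\chi(\partial M)+\chi(Q)-\sum_j n_j\Big).\]
\end{thm}

\begin{proof}
Choose $\mathcal A$ as in Proposition \ref{prop:annuli} with as few components as possible. Suppose one annulus is boundary parallel, or two are parallel. Then an innermost region of parallelism is a solid torus component of $(M|Q)|\mathcal A$. Omitting an annulus adjacent to it absorbs it as a collar and does not change the tunnel number, contrary to minimality. So $|\mathcal A|\le\sum n_j$, and Lemma \ref{lem:t}(2) completes the proof.
\end{proof}

\begin{rem}
Each additional parallel copy of an incompressible torus adds $1$ to both $t(M|Q)$ and $\sum n_j$, so the coefficient of $\sum n_j$ cannot be lowered. There are manifolds of genus three with acylindrical surfaces of arbitrarily high genus \cite{EN}. Since $t(M|Q)\ge0$, the coefficient of $\chi(Q)$ cannot be lowered either. Both statements remain true if $3$ is replaced by any larger constant.
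\end{rem}

\section{Moving parallel sheets together}

Assume $g\ge2$ and put $\xi=3g-3$. We now choose a particular sweep. At any stage, let $H$ be $W_i$ cut along the disk components of $P_i$, and let $P\subset H$ be the union of the other components. Thus $H$ is a union of handlebodies and $H|P=W_i|P_i$. A boundary compressing disk for $P$ in $H$ can be moved off the copies of the cutting disks, so it can be used to continue the sweep.

A \underline{curve} will mean a component of $\partial P$. A curve persists until a band has an end on it. We then say it is \underline{touched}, and the band creates at most two new curves. A last band creates none. At any time the curves fall into at most $\xi$ isotopy classes in $\partial H$, and parallel curves stay parallel while they are untouched.

\begin{defn}
A \underline{fold} is an annulus component of $P$ that is parallel to an annulus of $\partial H|\partial P$, its \underline{base}. If there are no folds, then the set of all curves in one isotopy class is a \underline{stack}.
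\end{defn}

We \underline{remove} a fold by boundary compressing it across the solid torus of parallelism. Apart from producing a ball, this deletes the solid torus from $H$ and makes the fold part of $\partial H$. A solid torus component of $H$ that meets $P$ contains a fold. So each stack is linearly ordered across an annulus of $\partial H$.

\begin{defn}
Let $E\subset H$ be a disk meeting $P$ in nested essential arcs $\alpha^1,\dots,\alpha^u$, with $\partial E=\alpha^u\cup\beta$ and $\beta\subset\partial H$. Let $c_j,c'_j$ be the curves containing the ends of $\alpha^j$. Suppose that the subarcs of $\beta$ from $c_j$ to $c_{j+1}$ and from $c'_j$ to $c'_{j+1}$ span annuli of $\partial H|\partial P$. Suppose also that either the $2u$ curves are distinct or $c_j=c'_j$ for all $j$. Then the $u$ successive boundary compressions along $E$ form a \underline{step}.
\end{defn}

A step creates at most two families of $u$ parallel curves. Consider the rectangle of $E$ between $\alpha^j$ and $\alpha^{j+1}$, together with the one or two annuli it meets. Their neighborhood in $H|P$ is a \underline{slab} $R\times I$, where $R$ is a pair of pants and $R\times\partial I\subset P$. The given annuli are the \underline{inputs} of the slab. The other components of $\partial R\times I$ are its \underline{outputs}. After the step, the outputs are the annuli between consecutive new curves.

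\begin{lem}\label{lem:nofold}
An output is never the base of a fold.
\end{lem}

\begin{proof}
Suppose the output $c\times I$ is the base of a fold $A$. Let $\delta\subset R$ be an essential arc with both ends on $c$. Then $\delta\times I$ and two meridian disks of the solid torus under $A$ form a disk whose boundary lies on the surface $P$ as it was before the step. This boundary cuts the four-holed sphere $(R\times\partial I)\cup A$ into two pairs of pants. By incompressibility one of them lies in a disk of $P$, so another component of $\partial R$ is null-homotopic in $H$. But such a component is either a curve from before the step, or one of two curves created by a band with both ends on the same curve. In both cases it bounds a non-disk component of an incompressible surface. This is a contradiction.
\end{proof}

\begin{lem}\label{lem:ear}
Suppose $P$ is nonempty and has no folds. Then there is a stack, the \underline{ear}, all of whose curves are touched in a sequence of at most three steps. Every band in these steps has an end on the ear, and every step enters the untouched part of the ear from outside.
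\end{lem}

\begin{proof}
Choose disks that cut $H$ into balls and meet $P$ minimally. The usual innermost disk and outermost arc arguments show that they meet $P$ in a nonempty set of essential arcs, and that their boundaries cross the annulus of each stack in spanning arcs. Let $E$ be one of these disks that meets $P$. Group the points of $\partial E\cap P$ into \underline{passages}, one for each spanning arc.

No arc of $E\cap P$ has both ends in one passage. Otherwise an outermost such arc would cut off a disk spanning the annulus between two adjacent curves. The frontier of a neighborhood of this disk and annulus is a disk with boundary on $P$, so incompressibility and irreducibility would give a fold.

Some passage has arcs only to its neighbors along $\partial E$. To see this, suppose some arc joins non-neighboring passages. Take one that cuts off the fewest passages, and choose any passage that it cuts off.

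Let $c_1,\dots,c_w$ be the stack crossed by such a passage. Its arcs form two nested families, $F_1$ on $c_1,\dots,c_u$ and $F_2$ on $c_w,\dots,c_{u+1}$. These cut off disjoint subdisks of $E$ containing no other arcs. We may assume $u\ge w/2$, and that $F_2$ is empty if there are only two passages. The other ends of $F_1$ lie on the first $u$ curves of some stack, counted from one side.

Suppose these curves are $c_w,c_{w-1},\dots$. If $w$ were odd, an arc would meet the middle curve from opposite sides, which is impossible since $P$ is two-sided. So $w$ is even, and the first $w/2$ arcs form a step that touches the whole stack.

In every other case $F_1$ is a step. After it is performed, the other ends of $F_2$ lie on a run of untouched parallel curves and a run of parallel new curves, either of which may be empty. The untouched run lies either in another stack or on $c_w,c_{w-1},\dots$ in that order, because $w-u\le u$. The arcs of $F_2$ remain essential, since each either joins distinct curves or has both ends on an untouched curve. Thus $F_2$ splits into at most two steps.
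\end{proof}

\begin{cons}\label{cons:rounds}
Remove folds until none is left. Whenever a removed fold becomes part of the base of another fold, remove that one next. Then perform the steps of Lemma \ref{lem:ear}. We call these steps a \underline{round}, and the number of curves in the ear is its \underline{weight}. Repeat until $P$ is empty. A round is \underline{special} if its ear contains a curve of $\partial P_0$ or a curve created by a first band, and is \underline{ordinary} otherwise.
\end{cons}

\begin{lem}\label{lem:count}
There are at most $21g$ special rounds. The weights of the ordinary rounds add up to at most $2|\chi(Q)|$.
\end{lem}

\begin{proof}
A family of parallel curves meets the ear of at most one round. So at most $\xi$ ears contain a curve of $\partial P_0$. By Lemma \ref{lem:bands}(1), all first bands occur in these rounds, and these rounds create at most $6\xi$ parallel families. Hence at most $7\xi$ rounds are special. No curve lies in two ears, so the second assertion follows from Lemma \ref{lem:bands}(3).
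\end{proof}

\section{Adding up the costs}

We now follow the product regions between parallel disks of $Q_0$ through the sweep. In each round there is a choice. We may carry the product regions along, which costs a bounded number of tunnels. Or we may abandon those in the ear, which costs one tunnel each.

\begin{defn}
A \underline{belt} is an annulus in $\partial H$ that meets $P$ in $m\ge1$ parallel core curves, called \underline{marked} curves. These cut it into two \underline{outer} annuli and $m-1$ \underline{inner} annuli. We require that no inner annulus be the base of a fold.

A \underline{state} consists of a set of disjoint belts, an $I$-bundle $Z$ over a compact surface, and a gluing of some of the inner and outer annuli, the \underline{seams}, to components of the vertical boundary of $Z$. We write $M^*$ for the manifold obtained by gluing $H|P$ to $Z$ along the seams.
\end{defn}

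The requirement on an inner annulus persists while its two curves are untouched, since a later fold with these boundary curves would have been a fold already. Outer annuli may be taken arbitrarily thin. We say that a change of state \underline{costs} $c$ if $t(M^*)$ before the change is at most $c$ more than $t(M^*)$ after it. By Lemma \ref{lem:t}(2), ungluing a seam costs $1$, and a boundary compression whose disk misses the seams costs $0$.

\begin{prop}\label{prop:cost}
Label each round of Construction \ref{cons:rounds} as \underline{heavy} or \underline{light}, in any way, and let $h$ be the number of heavy rounds. A state can be maintained throughout the sweep with the following properties.

(1) Curves become marked only at the start, when at most $3g$ belts are created, and in heavy rounds, each of which creates at most $6$ belts.

(2) A light round deletes all belts in its ear.

(3) If $\mu$ is the total number of marked curves in the ears of light rounds, then
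\[t(M|Q)\le p+16g+36h+\mu.\]
\end{prop}

\begin{proof}
The bundle $Z$ will be assembled from $I$-bundles in $M|Q$ that have horizontal boundary on $Q$, glued to each other as they are in $M|Q$. Therefore a component of $Z$ with closed base is one of the $M^j$, and $t(Z)\le p$ at all times.

\smallskip\noindent\emph{The start.}
For each edge of $\Gamma$ that meets $Q$, the boundaries of the disks along that edge form a belt. No inner annulus is the base of a fold, since $Q$ contains no sphere. Let $Z$ consist of the balls $D^2\times I$ between consecutive disks, glued along all the inner annuli. Then $M^*$ is the exterior in $M|Q$ of the rest of $\Gamma|Q$, which amounts to at most $t(M)+e\le4g$ arcs. So $t(M|Q)\le t(M^*)+4g$.

\smallskip\noindent\emph{A light round.}
Unglue and delete all belts in the ear. A belt with $m$ curves costs $m+1$. Now perform the boundary compressions one at a time. Each has an end on an unmarked curve. If the other end is also unmarked, the cost is $0$.

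Otherwise the boundary compressing disk reaches a marked curve $c$ across an outer annulus, and meets the belts nowhere else. If $c$ is alone in its belt, first delete that belt, at a cost of $2$. If not, Lemma \ref{lem:t}(3) lets us unglue the outer annulus and perform the boundary compression at no cost. The inner annulus next to $c$ becomes an outer annulus. The new curves are left unmarked.

\smallskip\noindent\emph{A step of a heavy round.}
The step enters the ear from outside, so the middle part of $\beta$ lies in no inner annulus. Hence a belt containing one of the $c_j$ or $c'_j$ either contains only such curves, or continues beyond $c_u$ or $c'_u$. For a belt of the first kind, unglue both outer annuli. For a belt of the second kind, unglue the outer annulus where the step enters it and the inner annulus just beyond $c_u$ or $c'_u$, which becomes an outer annulus of the shortened belt. This costs $4$, plus $2$ for each belt of the first kind.

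All seams that meet the step are now inputs of slabs. Move the slabs from $H|P$ to $Z$, which does not change $M^*$, and complete the step at no cost. The belts of the first kind are deleted. Each new family of parallel curves becomes a belt whose seams are the outputs. This is permitted by Lemma \ref{lem:nofold}. If instead the step consists of last bands, it produces parallel disks. In that case we move the balls between them to $Z$ as well, and create no belt.

\smallskip\noindent\emph{A fold with at most one marked curve.}
If the marked curve is alone in its belt, first delete the belt, at a cost of $2$. The solid torus under the fold then carries at most one seam, and this seam is longitudinal. Discarding the solid torus costs $0$. The belt, if any, is shortened as in a light round.

\smallskip\noindent\emph{A fold with two marked curves.}
Its base is not an inner annulus, so it joins two ends of belts. Let $A_1,\dots,A_u$ be the maximal run of nested folds that starts with this one and joins successive curves from these two ends. Unglue the seams on the base of $A_1$ and the two seams just beyond $A_u$, at a cost of $4$. Discard the solid torus under $A_1$, and move the $I$-bundles between consecutive $A_j$ to $Z$.

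If two different belts are involved and neither is used up, merge their remainders across $A_u$ into one belt. The new inner annulus is not a seam, and by maximality it is not the base of a fold. If both ends belong to the same belt, then this component of $H$ is a solid torus. It contains a fold as long as it meets $P$, so the run uses up the belt. In every case the number of belts drops.

\smallskip\noindent\emph{The end.}
Finally $P$ is empty, so there are no belts and $t(M^*)=t(H\sqcup Z)\le p$. Apart from $\mu$ and the initial $4g$, we have paid at most $4$ for each heavy step and at most $4$ for each drop in the number of belts. The total is at most $4g+\mu+12h+4(3g+6h)$.
\end{proof}

\begin{thm}\label{thm:B}
(The Main Theorem) Let $M$ and $Q$ be as in Theorem \ref{thm:A}, with $g=g(M,\partial M)\ge2$. Let $p$ be the number of components of $M|Q$ that are $I$-bundles over closed surfaces. For every $0<\eps\le1$,
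\[t(M|Q)\le p+\eps|\chi(Q)|+g\cdot\min\big\{e^{87/\eps},\ (200/\eps)^{3g-3}\big\}.\]
\end{thm}

\begin{proof}
Put $L=|\chi(Q)|$ and $T=t(M|Q)-p$. We may assume $T\ge0$. The sweep does not depend on the labelling, so we are free to compare different labellings.

\smallskip\noindent\emph{The first bound.}
For an integer $\lambda\ge1$, let $r_\lambda$ be the number of ordinary rounds of weight greater than $\lambda$. Label these rounds and the special rounds heavy, so that $h\le21g+r_\lambda$. A light round whose ear contains a marked curve deletes a belt. Hence $\mu\le\lambda(3g+6h)$, and Proposition \ref{prop:cost} gives
\[T/\lambda\le 19g+42h\le 901g+42r_\lambda.\]
By Lemma \ref{lem:count}, $\sum_\lambda r_\lambda\le2L$. Summing over $\lambda=1,\dots,\Lambda$ gives
\[T\log(\Lambda+1)\le901g\Lambda+84L.\]
Take $\Lambda=\lfloor e^{84/\eps}\rfloor$. Then $T\le\eps L+11ge^{84/\eps}\le\eps L+ge^{87/\eps}$.

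\smallskip\noindent\emph{The second bound.}
Put $\rho=76/\eps$. We choose the heavy rounds one at a time. At the start, or just after a heavy round, the marked curves lie in at most $\xi$ isotopy classes. So they meet the ears of at most $\xi$ later rounds. Let $w_1,w_2,\dots$ be the weights of these rounds, in order. Let $l$ be least such that the $l$-th of them is special or has $w_l>\rho^l$. Declare this round to be the next heavy round.

This round and the light rounds preceding it contribute at most
\[36+\sum_{i<l}\rho^i\le38\rho^{l-1}\]
to $36h+\mu$. That is at most $38w_l/\rho$ if the round is ordinary, and at most $38\rho^{\xi-1}$ if it is special. If there is no such $l$, label all remaining rounds light. They contribute at most $2\rho^\xi$. By Lemma \ref{lem:count},
\[T\le16g+\frac{76L}{\rho}+21g\cdot38\rho^{\xi-1}+2\rho^\xi\le\eps L+12g\rho^\xi.\]
Since $\xi\ge3$, we have $12\rho^\xi\le(200/\eps)^\xi$.
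\end{proof}

\section{Is the error term needed?}

We construct surfaces for which $t(M|Q)$ is large. Two lemmas will guarantee their incompressibility.

\begin{defn}
Let $K$ be an irreducible $3$-manifold, and let $F\subset\partial K$ be a $\pi_1$-injective subsurface with no disk components. The pair $(K,F)$ is \underline{tight} if every compressing disk for $\partial K$ meets $\partial F$ at least four times.
\end{defn}

An $I$-bundle over a bounded surface of negative Euler characteristic is tight relative to its vertical boundary. If $\partial K$ is incompressible, then the condition on disks is vacuous.

\begin{lem}\label{lem:glue}
A manifold obtained from tight pairs by gluing all components of the surfaces $F$ in pairs is irreducible and has incompressible boundary.
\end{lem}

\begin{proof}
Make an essential sphere or disk meet the gluing surfaces minimally. There are no circles of intersection, by $\pi_1$-injectivity and irreducibility. An outermost arc cuts off a disk in some $K$ that meets $\partial F$ twice. This disk is boundary parallel, so the arc can be removed. Thus the sphere or disk lies in one $K$ and misses $F$, and so it is inessential.
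\end{proof}

The next lemma is a form of a known fact about disks in $I$-bundles; compare \cite[Section 12]{MS}.

\begin{lem}\label{lem:twist}
Let $Y$ be a connected surface with boundary, of genus at least two. Let $\mathcal C^-,\mathcal C^+$ be finite sets of essential non-peripheral simple closed curves in $Y$. There is a homeomorphism $\phi$ of $Y$, fixing $\partial Y$, with the following property. For all $x\in\mathcal C^-$ and $y\in\mathcal C^+$, the curves $x$ and $\phi(y)$ are not isotopic, and every compressing disk of $Y\times[-1,1]$ meets $(x\times\{-1\})\cup(\phi(y)\times\{1\})$ at least four times.
\end{lem}

\begin{proof}
Put the boundary of a compressing disk $\Delta$ in minimal position. It consists of vertical arcs in $\partial Y\times[-1,1]$, separated alternately by essential arcs in the top and in the bottom. Make the height function on $\Delta$ Morse, with distinct critical values.

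At a regular level, the arcs of $\Delta$ pair off the vertical sides. An outermost one joins adjacent sides, so its projection to $Y$ is isotopic to a top arc or a bottom arc. Bottom arcs occur near the bottom, and top arcs occur near the top. Since $\Delta$ is two-sided, the level sets just below and just above a critical point can be made disjoint in $Y$. Hence some top arc and some bottom arc are disjoint up to isotopy.

If $\partial\Delta$ meets the two curves at most three times, it follows that the distance from $x$ to $\phi(y)$ in the curve complex is bounded independently of $\phi$. A high power of a pseudo-Anosov map exceeds this bound for all $x$ and $y$, since its orbits in the curve complex go to infinity \cite[Proposition 4.6]{MM}.
\end{proof}

\begin{thm}\label{thm:C}
There is a constant $C$ with the following property. For all integers $k\ge1$ and $q\ge2$ there is a closed orientable irreducible $M$, and a connected separating incompressible surface $Q\subset M$, such that
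\[g(M)\le2k+14,\qquad g(Q)\le Ckq^{k+1},\qquad g(M^1)+g(M^2)-2g(Q)\ge\frac{q^k-2}{3}.\]
\end{thm}

\begin{proof}
\emph{The moves.}
Let $S$ be a closed surface of genus $2k+6$, and put $m=q^k+3$. Take disjoint separating curves $c_1,\dots,c_m$ that cut $S$ into a row of \underline{sites} $0,\dots,m$, with site $i$ between $c_i$ and $c_{i+1}$. We regard the genus of a site as its number of handles, and call an annular site \underline{empty}. Initially site $0$ has $2k+5$ handles, site $m$ has one, and the rest are empty.

To \underline{move} a handle from site $i$ to site $i+1$, choose a twice punctured torus in site $i$ with $c_{i+1}$ as one boundary curve, and replace $c_{i+1}$ by the other boundary curve. Moves to the left are symmetric. Between the operations below, the nonempty sites are called \underline{walls}. Sites $0$ and $m$ are always walls. There are four operations.

\begin{itemize}
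\item \emph{Transfer.} A wall with at least two handles sends one to the next wall on its left or right, through the empty sites between them.
\item \emph{Erect a wall.} The nearest walls on the two sides of an empty site each send it a handle. It then sends one handle back.
\item \emph{Remove a wall.} This is the reverse of erecting it.
\item \emph{Cross at $i$.} Here $i\pm2$ are walls and $i-1,i,i+1$ are empty. Each wall sends one handle to $i$, and then one to its own neighbor $i\pm1$. Choose a pair of pants in site $i$ with boundary $c_i\cup c_{i+1}\cup c$, and replace $c_i\cup c_{i+1}$ by $c$. This joins sites $i-1$ and $i+1$. Then undo all these moves in reverse order.
\end{itemize}

\smallskip\noindent\emph{The schedule.}
The \underline{posts} of an interval $J$ of $q^l$ sites are $\min J-2$ and $\max J+2$. Suppose the posts are walls and all sites between them are empty. Suppose the left post has at least $2l+4$ \underline{spare} handles, beyond the one it must keep. We define a procedure $\Pi(J)$ that crosses once at each site of $J$, in increasing order. It ends with the sites between the posts empty and the spare handles at the right post.

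If $l=0$, transfer two spare handles to the right post, cross, and transfer the rest. If $l>0$, divide $J$ into intervals $J_1,\dots,J_q$ of length $q^{l-1}$. Their posts $a_j,b_j$ satisfy $a_j<a_{j+1}=b_j-3$. Erect $b_1$ and run $\Pi(J_1)$. Then, for $j=1,\dots,q-1$, do the following:
\begin{itemize}
\item erect $a_{j+1}$ and transfer the spare handles to it;
\item remove $b_j$, and remove $a_j$ unless $j=1$;
\item erect $b_{j+1}$ unless $j+1=q$, and run $\Pi(J_{j+1})$.
\end{itemize}
At most two additional walls stand at the start of each $\Pi(J_j)$, so there are enough spare handles. Each erection or removal borrows at most two spare handles, which are carried to where they are needed and back by transfers. It therefore takes $O(q^l)$ moves. The number $T_l$ of moves in $\Pi(J)$ satisfies $T_0=O(k)$ and $T_l\le qT_{l-1}+O(q^{l+1}+kq)$. Hence $T_k=O(kq^{k+1})$. We run $\Pi(J)$ for $J=\{2,\dots,m-2\}$.

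\smallskip\noindent\emph{The manifold and the surface.}
The curves trace out a surface in $S\times[0,1]$. It is vertical between moves, and at each move it contains a level copy of the chosen punctured torus or pair of pants.

For each positive genus there is an irreducible manifold of tunnel number one whose boundary is connected, incompressible and of that genus. Indeed, attach a $2$-handle to a handlebody along a nonseparating curve with incompressible complement, and apply the handle addition lemma \cite{J2}. Let $R_0$ be a once punctured torus. Cap off each end of $S\times[0,1]$ by a manifold $B\cup(R_0\times I)\cup B'$, where $B$ and $B'$ are such manifolds, attached along $R_0\times\partial I$. Choose their genera and the gluing so that $B$ and $B'$ meet $S$ in sites $0$ and $m$, and so that each $c_i$ bounds a level copy of $R_0$. This gives a closed manifold $M$ and a closed surface $\hat Q$.

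By Lemma \ref{lem:t}(2), each cap has tunnel number at most $4$. So $M$ is built from a handlebody of genus $2k+10$ by attaching four $2$-handles, four $1$-handles and a handlebody. Thus $g(M)\le2k+14$.

The surface $\hat Q$ separates the odd sites from the even sites. The curves $c_1$ and $c_m$ each trace out a separating component of $\hat Q$. The crossing at $i$ joins the traces of $c_i$ and $c_{i+1}$. So the remaining curves trace out one connected separating surface $Q$, and $g(Q)=O(kq^{k+1})$.

\smallskip\noindent\emph{Incompressibility.}
As the level rises, each level subsurface of $M|\hat Q$ alternately grows and shrinks. Cut $M|\hat Q$ along these subsurfaces at their local minima, including any at levels $0$ and $1$. Some of the resulting pieces are copies of $R_0\times I$, $B$ or $B'$, and these are tight. The others are \underline{blocks} $Y\times[-1,1]$, where $Y$ is a level subsurface at a local maximum. A block is attached to its neighbors along essential subsurfaces $Y^-\times\{-1\}$ and $Y^+\times\{1\}$.

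When a handle passes through an empty site, $Y$ is a twice punctured torus and $Y^-,Y^+$ are collars of its two boundary curves. Such a block is tight. In every other block, $Y$ has genus at least two, and each component of $Y^\pm$ has a boundary curve that is non-peripheral in $Y$. Indeed, such a component is one of the following:
\begin{itemize}
\item a wall, of positive genus smaller than that of $Y$;
\item an annulus with a handle on each side of it;
\item the part of site $i$ cut off by $c$ in a crossing;
\item a collar of $c_i$ or $c_{i+1}$ in the union of sites $i\pm1$ and the pair of pants.
\end{itemize}
In each of these blocks, cut along $Y\times\{0\}$ and reglue as in Lemma \ref{lem:twist}, taking $\mathcal C^\pm$ to be the non-peripheral curves of $\partial Y^\pm$. The block becomes tight. The other pieces are unaffected, and the manifold between the caps is still a product, so the estimates above still hold. By Lemma \ref{lem:glue}, $M|\hat Q$ is irreducible with incompressible boundary. Hence $M$ is irreducible and $Q$ is incompressible.

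\smallskip\noindent\emph{The tunnel number.}
For $3\le i\le m-3$, let $K_i$ be the block formed by sites $i-1$ and $i+1$ during the crossing at $i$. It is attached along a lower and an upper annulus at each of these two sites. Let $\mathcal B$ consist of the lower annulus at $i-1$ and the upper annulus at $i+1$, for all such $i$. These are incompressible annuli in $M|Q$.

The crossings occur in increasing order. So the lower annulus at $i+1$ cuts off the entire past of that site, and the upper annulus at $i-1$ cuts off the entire future of that site. Let $X_i$ be the union of $K_i$ with these two chains of pieces. It is a component of $(M|Q)|\mathcal B$. By Lemma \ref{lem:twist}, $K_i$ is tight even relative to just these two annuli. So $\partial X_i$ is incompressible, and $t(X_i)\ge1$.

The cores of the four annuli of $K_i$ are pairwise non-homotopic in $K_i$. An incompressible annulus in $X_i$ with boundary on the copies of $\mathcal B$ can therefore be isotoped into $K_i$, and both its boundary curves lie on the same end of this product. Such an annulus is boundary parallel \cite[Corollary 3.2]{Wa}. Now apply Proposition \ref{prop:annuli} to the surface $\mathcal B$ in each of $M^1$ and $M^2$ that it meets. A copy of each $X_i$ survives cutting along the resulting annuli. Therefore
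\[q^k-2\le3\,t(M|Q)=3\big(g(M^1)+g(M^2)-2g(Q)\big).\qedhere\]
\end{proof}

\begin{cor}\label{cor:sharp}
(1) Let $a(\eps)$ be the least constant such that
\[t(M|Q)\le p+\eps|\chi(Q)|+a(\eps)\,g(M,\partial M)\]
for all $M$ and $Q$ as in Theorem \ref{thm:B}. There is a $c>0$ such that $e^{c/\eps}\le a(\eps)\le e^{87/\eps}$ for all small $\eps>0$.

(2) Fix $g\ge16$. Consider all $M$ of relative genus at most $g$ and all $Q\subset M$ with $|\chi(Q)|\le L$. For large $L$, the maximum of $t(M|Q)-p$ lies between positive constant multiples of $L^{1-2/(g-13)}$ and $L^{1-1/(3g-2)}$.

Both lower bounds hold already for closed $M$ and connected separating $Q$.
\end{cor}

\begin{proof}
The upper bounds follow from Theorem \ref{thm:B}, with $\eps=L^{-1/(3g-2)}$ in (2). For the lower bound in (1), apply Theorem \ref{thm:C} with $q=2$ and $k=\lfloor1/(24C\eps)\rfloor$. Then $\eps|\chi(Q)|\le2^k/6$ and $p\le2$, so $(2k+14)\,a(\eps)\ge2^k/6-3$. For the lower bound in (2), take $k=\lfloor(g-14)/2\rfloor$ and the largest $q$ with $2Ckq^{k+1}\le L$.
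\end{proof}

\begin{rem}
For fixed $g$, Corollary \ref{cor:sharp} shows that the error term grows like $|\chi(Q)|^{1-\delta}$ with $\delta$ comparable to $1/g$. It does not give the exact value of $\delta$. We also make no claim here about whether the factor $3$ in Theorem \ref{thm:A} can be lowered.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AHT} I. Agol, J. Hass and W. Thurston, \emph{The computational complexity of knot genus and spanning area}, Trans. Amer. Math. Soc. 358 (2006).

\bibitem{BD} D. Bachman and R. Derby-Talbot, \emph{Degeneration of Heegaard genus, a survey}, Geom. Topol. Monogr. 12 (2007), 1--15.

\bibitem{BSS} D. Bachman, S. Schleimer and E. Sedgwick, \emph{Sweepouts of amalgamated 3-manifolds}, Algebr. Geom. Topol. 6 (2006), 171--194.

\bibitem{E} M. Eudave-Mu\~noz, \emph{Essential meridional surfaces for tunnel number one knots}, arXiv:math/9908053.

\bibitem{EN} M. Eudave-Mu\~noz and M. Neumann-Coto, \emph{Acylindrical surfaces in 3-manifolds and knot complements}, arXiv:math/0603589.

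\bibitem{ES} M. Eudave-Mu\~noz and J. Shor, \emph{A universal bound for surfaces in 3-manifolds with a given Heegaard genus}, arXiv:math/0008158.

\bibitem{J} W. Jaco, \emph{Lectures on three-manifold topology}, CBMS Regional Conf. Ser. in Math. 43, Amer. Math. Soc., 1980.

\bibitem{J2} W. Jaco, \emph{Adding a 2-handle to a 3-manifold: an application to property R}, Proc. Amer. Math. Soc. 92 (1984).

\bibitem{Jo} K. Johannson, \emph{Topology and combinatorics of 3-manifolds}, Lecture Notes in Math. 1599, Springer, 1995.

\bibitem{MM} H. Masur and Y. Minsky, \emph{Geometry of the complex of curves I: Hyperbolicity}, Invent. Math. 138 (1999).

\bibitem{MS} H. Masur and S. Schleimer, \emph{The geometry of the disk complex}, J. Amer. Math. Soc. 26 (2013).

\bibitem{O} M. Ochiai, \emph{On Haken's theorem and its extension}, Osaka J. Math. 20 (1983).

\bibitem{SS} M. Scharlemann and J. Schultens, \emph{Annuli in generalized Heegaard splittings and degeneration of tunnel number}, Math. Ann. 317 (2000).

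\bibitem{S} J. Schultens, \emph{Heegaard genus formula for Haken manifolds}, Geom. Dedicata 119 (2006); arXiv:math/0108028.

\bibitem{SW} J. Schultens and R. Weidmann, \emph{Destabilizing amalgamated Heegaard splittings}, Geom. Topol. Monogr. 12 (2007), 319--334.

\bibitem{Wa} F. Waldhausen, \emph{On irreducible 3-manifolds which are sufficiently large}, Ann. of Math. 87 (1968).

\bibitem{W} R. Weidmann, \emph{The Nielsen method for groups acting on trees}, Proc. London Math. Soc. 85 (2002).

\end{thebibliography}

\end{document}
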